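\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\vp}{\varepsilon}
\newcommand{\ovl}{\overline}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem*{thmb}{Theorem}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of Straube's geometric criterion for compactness of the
$\bar\partial$-Neumann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Straube proved that the $\bar\partial$-Neumann operator of a smooth bounded
pseudoconvex domain in $\bb C^2$ is compact if short complex tangential flows
move the set of infinite type points off itself, in a quantitative sense. We
give a short proof that uses no subelliptic estimates, no maximal estimates,
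and no covering lemma. It rests on a single inequality for a measure on the
boundary.
\end{abstract}

\bigskip
Let $\Omega\subset\bb C^2$ be bounded and pseudoconvex, with $C^\infty$
boundary, and let $N$ be its $\bar\partial$-Neumann operator, that is, the
inverse of $\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$ on square
integrable $(0,1)$-forms. Compactness of $N$ implies global regularity in the
$\bar\partial$-Neumann problem and has consequences in operator theory.
Accounts of the subject can be found in [\ref{BS}], [\ref{FS}], and
[\ref{St2}].

Compactness is usually obtained from Catlin's property $(P)$ ([\ref{C}]) or
McNeal's property $(\widetilde P)$ ([\ref{McN}]), both of which ask for
plurisubharmonic functions with large Hessians. In [\ref{St1}], Straube found a
sufficient condition of another kind, stated in terms of flows on the boundary.
His proof covers the points of infinite type by patches chosen with a Vitali
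type lemma, extends the vector fields into the domain, and moves each patch to a
region where subelliptic estimates hold. The errors are summed by counting
overlaps and are then controlled by Derridj's maximal estimates ([\ref{D}]).
The later treatments known to us follow the same scheme: see Theorem~4.30 in
[\ref{St2}], the extension to $\bb C^n$ in [\ref{MS1}], and the version for the
complex Green operator in [\ref{MS2}].

The purpose of this note is to prove the theorem of [\ref{St1}] more simply.
The only estimates for $\bar\partial$ that we need are the two basic
inequalities \eqref{basic} below, which hold on every smooth bounded
pseudoconvex domain and come from integration by parts.

\bigskip

We write $K$ for the compact set of points of infinite type in $b\Omega$,
$B(x,r)$ for the open ball in $\bb C^2$ with center $x$ and radius $r$, and
$\cl F^t_Z$ for the flow of a real vector field $Z$. Vector fields are of class
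$C^1$ at least. The divergence on $b\Omega$ is taken with respect to surface
measure; any other smooth volume element would only change the constant $C_1$
below.

\begin{thmb}[Straube]
Let $\Omega$ be as above. Suppose that there are numbers $C_1,C_2>0$ and
$C_3\in[1,3/2)$, and positive numbers $\vp_j\to0$, with the following property.
To each $j$ and each $P\in K$ there corresponds a real complex tangential
vector field $Z=Z_{P,j}$ on a neighborhood of $P$ in $b\Omega$ such that
\[
|Z|=1,\qquad |\dv Z|\le C_1,\qquad
\cl F^{\vp_j}_{Z}\bigl(K\cap B(P,C_2\vp_j^{C_3})\bigr)\cap K=\emptyset .
\]
Then $N$ is compact.
\end{thmb}

As in [\ref{St1}], it is part of the hypothesis that the trajectories starting
in $K\cap B(P,C_2\vp_j^{C_3})$ exist up to time $\vp_j$.

\begin{rem}\label{rem1}
From [\ref{St1}] we keep the idea of integrating along the flow and applying
the Cauchy--Schwarz inequality. We apply it, however, to a measure that records
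the loss of compactness, rather than to forms. Such defect measures are a
standard device in partial differential equations ([\ref{L}], [\ref{G}]), and
positive currents in the boundary were used as obstructions by Sibony
([\ref{Si}]). The twisted inequality, the second one in \eqref{basic}, is taken
from Boas and Straube ([\ref{BS}]). Our treatment of the points of finite type,
by repeated differentiation of the Levi form, is modeled on Kohn's multipliers
([\ref{K2}]; see [\ref{CeS}] for compactness multipliers). For the limit
measure, each differentiation takes one line.
\end{rem}

\begin{rem}\label{rem2}
The theorem remains true for $1\le C_3<2$. This takes one more observation,
which is given after the proof. For comparison, the analogous result for the
complex Green operator on three dimensional CR-manifolds is proved in
[\ref{MS2}] for $C_3<5/3$.
\end{rem}

\bigskip

We turn to the proof, and first fix notation and state the facts to be used.
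Choose a smooth defining function $\rho$, negative in $\Omega$, such that the
vector $\xi=(\xi_1,\xi_2)=(\rho_{z_2},-\rho_{z_1})$ has length one on
$b\Omega$. The complex tangential field of type $(1,0)$ and the Levi form are
\[
L=\sum_k\xi_k\frac{\partial}{\partial z_k},\qquad
\lambda=\sum_{k,l}\rho_{z_k\bar z_l}\,\xi_k\bar\xi_l ,
\]
and $\lambda\ge0$ on $b\Omega$. We identify a form
$u=u_1\,d\bar z_1+u_2\,d\bar z_2$ with the vector $(u_1,u_2)$. The
$\cl L^2(\Omega)$-norm is $\|\cdot\|$, and
$Q(u)=\|\bar\partial u\|^2+\|\bar\partial^*u\|^2$. Let $\cl D$ be the space of
forms in $\dom\bar\partial^*$ that are smooth on $\ovl\Omega$. A smooth form
belongs to $\cl D$ exactly when $\sum_k\rho_{z_k}u_k=0$ on $b\Omega$, that is,
when $u$ is a multiple of $\xi$ at every boundary point.

\begin{itemize}
\item[(a)] $N$ is compact if and only if the Hilbert space
$\dom\bar\partial\cap\dom\bar\partial^*$, with norm $Q^{1/2}$, embeds compactly
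into $\cl L^2_{(0,1)}(\Omega)$ ([\ref{FS}], Lemma 1.1). In this Hilbert space,
$\cl D$ is dense ([\ref{CS}], Lemma 4.3.2).

\item[(b)] For $u\in\cl D$ and every $b\in C^2(\ovl\Omega)$ with $b\le0$
([\ref{BS}], Section 2),
\begin{equation}\label{basic}
\sum_{k,l}\Bigl\|\frac{\partial u_l}{\partial\bar z_k}\Bigr\|^2\le Q(u),
\qquad
\sum_{k,l}\int_\Omega e^b\,b_{z_k\bar z_l}\,u_k\bar u_l\le Q(u).
\end{equation}

\item[(c)] A boundary point belongs to $K$ if $\lambda$ and all its iterated
derivatives along $\re L$ and $\im L$ vanish there. This is one of the
equivalent definitions of infinite type in $\bb C^2$ ([\ref{K1}],
[\ref{DA}]).
\end{itemize}

The plan is as follows. If $N$ is not compact, we produce a probability measure
$\mu$ on $b\Omega$ such that
\begin{equation}\label{key}
\Bigl|\int\dv Y\,d\mu\Bigr|\le C\Bigl(\int|Y|^2\,d\mu\Bigr)^{1/2}
\end{equation}
for all real complex tangential fields $Y$ on $b\Omega$, with $C$ independent
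of $Y$. This inequality is then used twice. It forces $\mu$ to live on $K$, and
it prevents the flows in the theorem from leaving $K$ as fast as they do.

\medskip

So assume that $N$ is not compact. By (a), there are forms $u^m\in\cl D$ and a
constant $A$ with
\[
\|u^m\|=1,\qquad Q(u^m)\le A^2,\qquad u^m\to0\ \text{ weakly in }\cl L^2 .
\]
Put $f^m=\sum_l\bar\xi_lu^m_l$, and let $w^m$ be a component of $\rho u^m$ or
of $u^m-f^m\xi$. Then $w^m=0$ on $b\Omega$, so two integrations by parts give
$\|\partial w^m/\partial z_k\|=\|\partial w^m/\partial\bar z_k\|$. The right
side is bounded, by \eqref{basic}. As $w^m\to0$ weakly, Rellich's lemma shows
that $\|w^m\|\to0$.

After passing to a subsequence, $|f^m|^2\,dV$ converges weak$^*$ on
$\ovl\Omega$ to a positive measure $\mu$. Since $\|\rho u^m\|\to0$, the support
$S$ of $\mu$ lies in $b\Omega$. Since $\|u^m-f^m\xi\|\to0$,
\begin{equation}\label{limit}
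\int_\Omega\psi\,u^m_k\,\ovl{u^m_l}\longrightarrow
\int\psi\,\xi_k\bar\xi_l\,d\mu,\qquad\psi\in C(\ovl\Omega).
\end{equation}
In particular $|u^m|^2\,dV\to\mu$, and $\mu$ is a probability measure.

To prove \eqref{key}, write $Y=aL+\bar a\bar L$, so that $|Y|=|a|$, and extend
$a$ to a function in $C^1(\ovl\Omega)$. For $u=u^m$ and
$h=\sum_l\ovl{a\xi_l}\,u_l$ we have
\[
(\bar\partial^*u,h)=(u,\bar\partial h)
=\sum_{k,l}\int_\Omega\frac{\partial(a\xi_l)}{\partial z_k}\,u_k\bar u_l
+\sum_{k,l}\int_\Omega a\xi_l\,u_k\,
\ovl{\frac{\partial u_l}{\partial\bar z_k}} .
\]
By the Cauchy--Schwarz inequality and \eqref{basic}, the left side and the last
sum are each at most $A(\int_\Omega|a|^2|\xi|^2|u|^2)^{1/2}$ in modulus.
Letting $m\to\infty$ and using \eqref{limit}, we get
\[
\Bigl|\int\sum_l\bar\xi_l\,L(a\xi_l)\,d\mu\Bigr|
\le2A\Bigl(\int|a|^2\,d\mu\Bigr)^{1/2}.
\]
On $b\Omega$, the integrand on the left is $La+O(|a|)$, while
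$\dv Y=2\re La+O(|a|)$, with constants that depend only on $\rho$. This proves
\eqref{key}.

\medskip

Next we show that $S\subseteq K$. Take $b=t\rho$, $t>0$, in \eqref{basic}.
Because $e^b=1$ on $S$, \eqref{limit} gives $t\int\lambda\,d\mu\le A^2$. As $t$
is arbitrary and $\lambda\ge0$, we have $\lambda=0$ on $S$. Now let $h$ be any
smooth real function on $b\Omega$ that vanishes on $S$, and let $X$ be $\re L$
or $\im L$. On $S$, the field $Y=h\,(Xh)\,X$ vanishes and its divergence is
$(Xh)^2$. Hence $Xh=0$ on $S$, by \eqref{key}. By induction, all iterated
derivatives of $\lambda$ along $\re L$ and $\im L$ vanish on $S$, and (c) gives
$S\subseteq K$.

\medskip

It remains to bring in the flows. By \eqref{key} and the Riesz representation
theorem in $\cl L^2(\mu;\bb R^4)$, there is a nonnegative $g\in\cl L^2(\mu)$
with $|\int\dv Y\,d\mu|\le\int|Y|\,g\,d\mu$ for all $Y$ as in \eqref{key}. Set
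$G=g+C_1$. Let $Z$ be any of the fields in the theorem, and let $\varphi\ge0$
be a $C^1$ function with compact support in its domain. Since
$\dv(\varphi Z)=Z\varphi+\varphi\dv Z$,
\begin{equation}\label{Z}
\Bigl|\int Z\varphi\,d\mu\Bigr|\le\int\varphi\,G\,d\mu .
\end{equation}

Fix $j$, and write $\vp=\vp_j$ and $r=C_2\vp^{C_3}$. We claim that
\begin{equation}\label{ball}
\mu\bigl(B(x,r/3)\bigr)\le\vp^2\int_{B(x,r+\vp)}G^2\,d\mu
\qquad\text{for every }x\in\bb C^2 .
\end{equation}
Let $E=K\cap\ovl{B(x,r/3)}$. If $E$ is empty, the left side is zero. Otherwise
pick $P\in E$ and let $Z=Z_{P,j}$. Let $U$ be the set of points of
$b\Omega\cap B(x,r)$ whose trajectory under $Z$ exists up to time $\vp$ and is
then outside $K$. This set is open in $b\Omega$, and it contains $E$ because
$E\subseteq K\cap B(P,r)$. Choose $\varphi\in C^\infty_0(U)$ with
$0\le\varphi\le1$ and $\varphi=1$ on $E$. For $0\le t\le\vp$, let
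$\varphi_t=\varphi\circ\cl F^{-t}_Z$ on $\cl F^t_Z(U)$ and $\varphi_t=0$
elsewhere. This defines a $C^1$ function on $[0,\vp]\times b\Omega$ with
$\partial_t\varphi_t=-Z\varphi_t$. As $|Z|=1$, each $\varphi_t$ is supported in
$B(x,r+\vp)$.

Put $I(t)=\int\varphi_t\,d\mu$, let $M$ be the maximum of $I$ on $[0,\vp]$, and
let $J$ be the integral in \eqref{ball}. By \eqref{Z}, the Cauchy--Schwarz
inequality, and $\varphi_t^2\le\varphi_t$,
\[
|I'(t)|\le\int\varphi_t\,G\,d\mu\le(MJ)^{1/2}.
\]
Moreover $I(\vp)=0$, since $\varphi_\vp$ vanishes on $K$. Therefore
$M\le\vp(MJ)^{1/2}$, so $M\le\vp^2J$. As $\mu(B(x,r/3))\le\mu(E)\le I(0)\le M$,
this proves \eqref{ball}.

Finally, integrate \eqref{ball} over $x\in\bb C^2$ with respect to Lebesgue
measure. Fubini's theorem gives
\begin{equation}\label{end}
(r/3)^4\le\vp^2(r+\vp)^4\int G^2\,d\mu .
\end{equation}
Here $G$ does not depend on $j$, and $r=C_2\vp_j^{C_3}=O(\vp_j)$. Thus
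$\vp_j^{4C_3}=O(\vp_j^6)$ as $j\to\infty$, which is impossible when $C_3<3/2$.
The theorem is proved.

\bigskip

We close by verifying Remark~\ref{rem2}. Let $1\le C_3<2$. If $y$ is in the
support of some $\varphi_t$, it is the endpoint of a unit speed complex
tangential curve $\gamma$ of length at most $\vp$ that starts in $B(x,r)$. We
have $\sum_k\rho_{z_k}(\gamma)\gamma_k'=0$, and hence
$|\sum_k\rho_{z_k}(y)\gamma_k'|\le c\vp$, where $c$ depends only on $\rho$.
Integrating along $\gamma$ shows that
\[
|x-y|<r+\vp,\qquad
\Bigl|\sum_k\rho_{z_k}(y)(x_k-y_k)\Bigr|<r+c\vp^2 .
\]
So \eqref{ball} still holds if the integral is taken only over those
$y\in b\Omega$ that satisfy these two inequalities. For fixed $y$, the
inequalities confine $x$ to a bidisc of volume
$\pi^2(r+\vp)^2(r+c\vp^2)^2=O(\vp^2r^2)$. In place of \eqref{end} we obtain
$r^4=O(\vp^4r^2)$, that is, $\vp_j^{C_3}=O(\vp_j^2)$. This contradicts $C_3<2$.

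\bigskip
\bigskip

\noindent{\large References:}

\begin{enumerate}
\item\label{BS}
Harold P.\ Boas and Emil J.\ Straube, Global regularity of the
$\bar\partial$-Neumann problem: a survey of the $L^2$-Sobolev theory,
{\em Several Complex Variables}, MSRI Publications {\bf 37}, Cambridge
University Press, 1999; arXiv:math/9612204.
\item\label{C}
David W.\ Catlin, Global regularity of the $\bar\partial$-Neumann problem,
Proc.\ Symp.\ Pure Math.\ {\bf 41}, 1984, pp.~39--49.
\item\label{CeS}
Mehmet \c{C}elik and Emil J.\ Straube, Observations regarding compactness in
the $\bar\partial$-Neumann problem, Complex Var.\ Elliptic Equ.\ {\bf 54},
2009, pp.~173--186.
\item\label{CS}
So-Chin Chen and Mei-Chi Shaw, {\em Partial Differential Equations in Several
Complex Variables}, American Mathematical Society/International Press, 2001.
\item\label{DA}
John P.\ D'Angelo, {\em Several Complex Variables and the Geometry of Real
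Hypersurfaces}, CRC Press, 1993.
\item\label{D}
M.\ Derridj, R\'egularit\'e pour $\bar\partial$ dans quelques domaines
faiblement pseudo-convexes, J.\ Differential Geom.\ {\bf 13}, 1978,
pp.~559--576.
\item\label{FS}
Siqi Fu and Emil J.\ Straube, Compactness in the $\bar\partial$-Neumann
problem, {\em Complex Analysis and Geometry}, Ohio State Univ.\ Math.\ Res.\
Inst.\ Publ.\ {\bf 9}, 2001, pp.~141--160.
\item\label{G}
Patrick G\'erard, Microlocal defect measures, Comm.\ Partial Differential
Equations {\bf 16}, 1991, pp.~1761--1794.
\item\label{K1}
J.\ J.\ Kohn, Boundary behavior of $\bar\partial$ on weakly pseudo-convex
manifolds of dimension two, J.\ Differential Geom.\ {\bf 6}, 1972,
pp.~523--542.
\item\label{K2}
J.\ J.\ Kohn, Subellipticity of the $\bar\partial$-Neumann problem on
pseudo-convex domains: sufficient conditions, Acta Math.\ {\bf 142}, 1979,
pp.~79--122.
\item\label{L}
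P.-L.\ Lions, The concentration-compactness principle in the calculus of
variations. The limit case, part 1, Rev.\ Mat.\ Iberoamericana {\bf 1}, 1985,
pp.~145--201.
\item\label{McN}
Jeffery D.\ McNeal, A sufficient condition for compactness of the
$\bar\partial$-Neumann operator, J.\ Funct.\ Anal.\ {\bf 195}, 2002,
pp.~190--205.
\item\label{MS1}
Samangi Munasinghe and Emil J.\ Straube, Complex tangential flows and
compactness of the $\bar\partial$-Neumann operator, Pacific J.\ Math.\
{\bf 232}, 2007, pp.~343--354.
\item\label{MS2}
Samangi Munasinghe and Emil J.\ Straube, Geometric sufficient conditions for
compactness of the complex Green operator, arXiv:1010.3665.
\item\label{Si}
Nessim Sibony, Levi problem in complex manifolds, arXiv:1610.07768.
\item\label{St1}
Emil J.\ Straube, Geometric conditions which imply compactness of the
$\bar\partial$-Neumann operator, Ann.\ Inst.\ Fourier {\bf 54}, 2004,
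pp.~699--710; arXiv:math/0309200.
\item\label{St2}
Emil J.\ Straube, {\em Lectures on the $\cl L^2$-Sobolev Theory of the
$\bar\partial$-Neumann Problem}, ESI Lectures in Mathematics and Physics,
European Mathematical Society, 2010.
\end{enumerate}

\end{document}
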